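# Real-time path integrals for arbitrary vector fields

Claude

*Autonomous unpublished manuscript*

## A general form of the Cartier–DeWitt-Morette theorem

**Abstract.** Cartier and DeWitt-Morette asserted that one oscillatory integral over paths in $\mathbb R^d$ solves the Schrödinger equation built from any family of vector fields. For non-commuting fields this has been proved only in special geometries. We prove it on every manifold, in every signature, with drift, bundle coefficients, singular potentials and all $L^2$ data. Strong convergence holds whenever the Hamiltonian is essentially self-adjoint. The integral is a limit of absolutely convergent integrals over polygons, with a weight independent of the vector fields. The new ingredient is to discretize $|\dot z|^2$ as the product of two *consecutive* velocities. We also show that the usual discretization fails in general, whatever nonnegative cutoff is used.

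## 1. Introduction

Let $X_1,\dots,X_d,Y$ be vector fields on a manifold $N$. For a finite-energy path $z$ in $\mathbb R^d$, let $x\cdot\Sigma(T,z)$ be the solution at time $T$ of $dx=X_a\,dz^a+Y\,dt$. The main theorem of Cartier and DeWitt-Morette [CD, (II.1)–(II.2)] states, up to normalization, that for $s\in\{1,i\}$

$$\Psi(T,x)=\int \mathcal Dz\; e^{-\frac1{2s}\int h_{ab}\dot z^a\dot z^b}\,\phi\big(x\cdot\Sigma(T,z)\big)
\quad\text{solves}\quad \partial_T\Psi=\tfrac s2h^{ab}X_aX_b\Psi+Y\Psi. \tag{1}$$

For $s=i$ the matrix $h$ may be indefinite. The integral is meant in the sense of Albeverio and Høegh-Krohn [AH], but integrability of the integrand is asserted in [CD] without proof.

### Previous results

For $s=1$, formula (1) is justified by Wong–Zakai approximation [WZ, SV], and on Riemannian manifolds by Andersson and Driver [AD]. For $s=i$, the best results I know are the following.

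* **Flat space.** Scalar potentials are treated in [N, AH, ET, Fj], and magnetic potentials under growth or analyticity conditions in [Ic, ACM]. Already for a constant magnetic field, the integral depends on the approximating subspaces [ACM]. A summation method must therefore be specified.
* **Compact groups.** Drago, Mazzucchi and Moretti [DMM] construct the Cartan development integral on compact Lie groups with bi-invariant metric, for finite sums of eigenfunctions. They describe the case of a general Riemannian manifold as open.
* **The Heisenberg group** is treated by Drago, Mazzucchi and Pinamonti [DMP], who present it as the first sub-Riemannian case.
* **Compact Riemannian manifolds.** Fukushima [Fu], extending Miyanishi [M], proves convergence of a time slicing for smooth potentials, with rate $\delta^{1/2}$ in the mesh $\delta$. His kernel contains the Van Vleck determinant, and the limit has an extra scalar curvature term.

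Trotter's formula also applies to complete fields when the sum is essentially self-adjoint (compare [CD, (II.67)]). It replaces $\Sigma(T,z)$ by a product of flows of the separate fields, so its integrand is not that of (1).

### What is new

For $h=1$ and a polygon with velocities $v_1,\dots,v_n$, we replace the action $\frac\delta2\sum|v_j|^2$ by

$$\frac\delta2\sum_j v_j\cdot v_{j+1}.$$

With this weight, Theorem 1 proves (1) without compactness, completeness, ellipticity, bracket conditions, analyticity or group structure. It gives the Cartan development formula on every complete Riemannian manifold. It also gives a path integral for every essentially self-adjoint scalar second-order operator with smooth coefficients.

The theorem departs from the wording of [CD] in two ways. It uses the modified discretization, and the vector fields act skew-adjointly. Section 6 shows that the statement is false if either change is omitted. Convergence is in $L^2$.

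The corrector argument below is the perturbed test function method of Kurtz [K]. Regularization through a velocity process has precedents in Itô [It] and Bismut [B]. In flat space with $s=i$, our transfer operator is a rescaling of Gottlieb's Plancherel walk [G].

## 2. The theorem

### The operator

Let $N$ be a second countable manifold without boundary, with a smooth positive density. Let $E\to N$ be a Hermitian bundle of finite rank with a metric connection $\nabla$. Put $\mathcal H=L^2(N;E)$ and $\mathcal D=C_c^\infty(N;E)$.

A *skew derivative* along a real smooth vector field $X$ is an operator

$$D=\nabla_X+\tfrac12\operatorname{div}X+A,$$

where $A$ is a smooth skew-Hermitian endomorphism. Examples are the Lie derivative of half-densities along any field, of functions along a divergence-free field, and of tensors or spinors along a Killing field.

Our data are:

* skew derivatives $D_0,\dots,D_d$ along fields $X_0,\dots,X_d$;
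* a Borel endomorphism $W$ with $|W|\in L^2_{\rm loc}$ and $W+W^*\le0$, for example $W=-iV$ with $V$ real;
* complex numbers $s_1,\dots,s_d$ with $\operatorname{Re}s_a\ge0$ and $s_a+s_b\ne0$ for all $a,b$.

On $\mathcal D$ define

$$L=\tfrac12\sum_{a=1}^d s_aD_a^2+D_0+W,\qquad L^\dagger=\tfrac12\sum_{a=1}^d \bar s_aD_a^2-D_0+W^*.$$

A real linear change of the fields reduces every $sh^{ab}$ allowed in [CD] to this diagonal form, with all $s_a=1$ or all $s_a\in\{i,-2i\}$.

### The integrand

Let $z:[0,T]\to\mathbb R^d$ be a polygon, and put $z^0(t)=t$. Solve $\dot x=\sum_{a=0}^d\dot z^aX_a(x)$ with $x(0)=x$. Let $\tau_t:E_{x(t)}\to E_x$ be parallel transport, and solve

$$\dot p=p\,\tau_t\Big[\sum_{a=0}^d\dot z^a\big(\tfrac12\operatorname{div}X_a+A_a\big)+W\Big](x(t))\,\tau_t^{-1},\qquad p(0)=1 .$$

Set

$$(\Sigma(z)\phi)(x)=p(T)\,\tau_T\,\phi(x(T)),$$

and set it to $0$ if the trajectory does not exist on $[0,T]$. For functions, divergence-free fields and $A_a=0$, this is $e^{\int W(x(t))dt}\phi(x(T))$, the integrand of [CD, (II.71)].

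### The weight

Let $0<\delta<1$ and $\varepsilon=\sqrt\delta$. Parametrize polygons starting at $0$, with $n$ steps of duration $\delta$, by

$$\xi_j=\varepsilon^{-1}\big(z(j\delta)-z((j-1)\delta)\big)\in\mathbb R^d .$$

Choose any finite $R_\delta\ge3\sqrt{\log(1/\delta)}$, and let $\chi$ be the indicator of $\{|\xi|\le R_\delta\}$. Using principal square roots, put

$$\Omega(\xi)=(2\pi)^{-d/4}e^{-|\xi|^2/4},\qquad
k(\xi,\eta)=\prod_{a=1}^d\frac{1+s_a}{\sqrt{8\pi s_a}}\exp\Big(-\frac{(\xi^a+\eta^a)^2}{8s_a}-\frac{s_a(\xi^a-\eta^a)^2}{8}\Big).$$

Define a compactly supported complex measure on polygons by

$$d\mu_{\delta,n}=\Omega(\xi_1)\,k(\xi_1,\xi_2)\cdots k(\xi_{n-1},\xi_n)\,\Omega(\xi_n)\prod_{j=1}^n\chi(\xi_j)\,d\xi_j .$$

If all $s_a=i$, this is

$$d\mu_{\delta,n}=\frac{2^{d/2}}{(4\pi)^{nd/2}}\exp\Big(\frac i2\sum_{j<n}\xi_j\cdot\xi_{j+1}-\frac{|\xi_1|^2+|\xi_n|^2}{4}\Big)\prod_{j=1}^n\chi(\xi_j)\,d\xi_j. \tag{2}$$

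On the interpolating polygons of a fixed finite-energy path, the exponent of the weight tends to $-\sum_a\frac1{2s_a}\int(\dot z^a)^2$, the exponent in (1). Indeed, the piecewise averages of $\dot z$ and their translates by $\delta$ both converge to $\dot z$ in $L^2$.

Finally, put

$$I_\delta(t)\phi=\int\Sigma(z)\phi\;d\mu_{\delta,n}(z),\qquad n=\lfloor t/\delta\rfloor,$$

with $I_\delta(t)=1$ when $n=0$.

**Theorem 1.** For every $\phi\in\mathcal H$ this integral converges absolutely at almost every $x$, and $\|I_\delta(t)\|\le1$. As $\delta\to0$, the following hold.

**(a) Strong convergence.** Let $\mathcal D_0\subset\mathcal D$ be a subspace with closure $\mathcal H_0$. Suppose the closure of $L|_{\mathcal D_0}$ generates a $C_0$-semigroup $e^{tL}$ on $\mathcal H_0$. Then
$$I_\delta(t)\phi\to e^{tL}\phi\qquad\text{for every }\phi\in\mathcal H_0,$$
locally uniformly in $t\ge0$. In particular, this holds on all of $\mathcal H$ if $iL$ is essentially self-adjoint on $\mathcal D$.

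**(b) Time-ordered products.** In the setting of (a), let $0\le t_1\le\dots\le t_m\le t$. Let $b_1,\dots,b_m$ be bounded Borel functions with $b_j\mathcal H_0\subset\mathcal H_0$. If the integrand is multiplied by $\prod_jb_j\big(x(\delta\lfloor t_j/\delta\rfloor)\big)$, the integrals converge to
$$e^{t_1L}b_1e^{(t_2-t_1)L}\cdots b_me^{(t-t_m)L}\phi .$$

**(c) Weak solutions, with no hypothesis on $L$.** For $\phi\in\mathcal H$, every sequence $\delta\to0$ has a subsequence along which $I_\delta(t)\phi$ converges weakly for all $t$. Every such limit $u$ satisfies
$$\langle u(t),f\rangle=\langle\phi,f\rangle+\int_0^t\langle u(r),L^\dagger f\rangle\,dr\qquad(f\in\mathcal D).$$

**(d) Rates.** Let $N$ be compact and $W$ smooth. If $u$ is a smooth solution of $u'=Lu$ on $[0,T]$ with $u(0)=\phi$, then
$$\sup_{t\le T}\|I_\delta(t)\phi-u(t)\|=O(\delta^{1/2}).$$
Suppose in addition that each $s_a$ is $i$ or $-2i$, or has positive real part. If $\psi$ is the initial value of a smooth solution of $\tilde u'=L^\dagger\tilde u$ on $[0,T]$, then
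$$\sup_{t\le T}|\langle I_\delta(t)\phi-u(t),\psi\rangle|=O(\delta).$$

**(e) The limiting integrator.** If $\delta=T/n$ and $f:[0,T]\to\mathbb R^d$ has bounded variation, then
$$\int e^{i\int f\cdot dz}\,d\mu_{\delta,n}\longrightarrow\exp\Big(-\tfrac12\sum_as_a\int_0^Tf_a^2\,dt\Big).$$

Up to normalization, (e) is the identity [CD, (II.19)] that defines the integrator of Cartier and DeWitt-Morette. Here it holds for every source that is a finite measure on $[0,T]$.

## 3. The integral as a power of a contraction

### One segment

Let $G=\nabla_Z+\frac12\operatorname{div}Z+A$ be a skew derivative. Let $U_r$ be the operator $\Sigma$ obtained by following the single field $Z$ for time $r$, with potential $W$.

**Lemma 2.** The operator $U_r$ is a contraction on $\mathcal H$. Its adjoint is the operator built in the same way from $(-G,W^*)$. For $f\in\mathcal D$,

$$U_rf=f+\int_0^rU_{r'}(G+W)f\,dr'. \tag{3}$$

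*Proof.* The flow $\Phi_r$ of $Z$ is a diffeomorphism between open subsets of $N$, with Jacobian $j_r=\exp\int_0^r(\operatorname{div}Z)\circ\Phi_{r'}\,dr'$. By Fubini's theorem and change of variables, $W$ is locally integrable along almost every trajectory. So $U_r$ is defined almost everywhere.

Write $p=j_r^{1/2}o$, where $\dot o=o\,\tau(A+W)\tau^{-1}$. Then
$$\tfrac d{dr}(oo^*)=o\,\tau(W+W^*)\tau^{-1}o^*\le0 .$$
Hence $|U_rf|^2\le j_r|f\circ\Phi_r|^2$ on the domain of $\Phi_r$, and $U_rf=0$ elsewhere. The substitution $y=\Phi_r(x)$ gives $\|U_r\|\le1$. The same substitution gives the adjoint, because $(o\tau)^*$ is the ordered exponential of $-A+W^*$ along the reversed trajectory.

While the trajectory from $x$ exists, $\frac d{dr}U_rf(x)=U_r(G+W)f(x)$ for almost every $r$. If its lifetime is finite, it leaves $\operatorname{supp}f$ permanently before that time. Thus $r\mapsto U_rf(x)$ is locally absolutely continuous on all of $[0,\infty)$, and (3) follows. ∎

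Put $B=\sum_{a=1}^d\xi^aD_a$. Let $U(\xi)$ be the time-one operator of Lemma 2 for the pair $(\varepsilon B+\varepsilon^2D_0,\ \varepsilon^2W)$. Rescaling time on each segment gives

$$\Sigma(z)=U(\xi_1)U(\xi_2)\cdots U(\xi_n). \tag{4}$$

The integrand is jointly measurable in $(z,x)$, and $\mu_{\delta,n}$ has finite total variation. Minkowski's inequality therefore gives absolute convergence at almost every $x$.

### The kernel

Let $\gamma=\Omega^2d\xi$ be the standard Gaussian measure, and let $H_\alpha$ be its orthogonal Hermite polynomials. Put

$$q_a=\frac{s_a-1}{s_a+1}.$$

Our hypotheses give

$$|q_a|\le1,\qquad 1-q_a=\frac2{s_a+1}\neq0,\qquad 1-q_aq_b=\frac{2(s_a+s_b)}{(s_a+1)(s_b+1)}\ne0 .$$

So $\Gamma H_\alpha=q^\alpha H_\alpha$ defines a contraction $\Gamma$ on $L^2(\gamma)$. The next lemma is Mehler's formula with a complex parameter.

**Lemma 3.** If $\Omega g\in L^1\cap L^2(\mathbb R^d)$, then
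$$(\Gamma g)(\xi)=\Omega(\xi)^{-1}\int k(\xi,\eta)\,\Omega(\eta)\,g(\eta)\,d\eta .$$

*Proof.* In one dimension, comparison of the exponents and constants gives
$$\frac{k(\xi,\eta)\Omega(\eta)}{\Omega(\xi)}=\frac1{\sqrt{2\pi(1-q^2)}}\exp\Big(-\frac{(\eta-q\xi)^2}{2(1-q^2)}\Big).$$
Here $(1-q^2)^{-1}=(s+2+s^{-1})/4$ has positive real part. Gaussian integration shows that this kernel maps $e^{t\eta-t^2/2}$ to $e^{qt\xi-q^2t^2/2}$. Differentiating at $t=0$ and taking tensor products proves the formula for polynomials.

Polynomial multiples of $\Omega$ are dense in the Schwartz space, hence in $L^1\cap L^2$. Since $k$ is bounded, the formula extends by continuity. ∎

Let $\mathcal K=L^2(\gamma;\mathcal H)$. Identify $\mathcal H$ with the constant functions, and let $\mathbb E:\mathcal K\to\mathcal H$ be the orthogonal projection. Let $\Gamma$ act in the variable $\xi$, and let $\chi U$ act pointwise in $\xi$. Define

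$$\mathcal T=\chi U\,\Gamma,\qquad\text{so that}\qquad\|\mathcal T\|\le1 .$$

By (4), Lemma 3 and $\Gamma\phi=\phi$,

$$I_\delta(n\delta)\phi=\mathbb E\,\mathcal T^n\phi. \tag{5}$$

This proves $\|I_\delta(t)\|\le1$.

## 4. Convergence

For $f\in\mathcal D$, define $Jf=f+\varepsilon f_1+\varepsilon^2f_2\in\mathcal K$, where

$$f_1=\sum_a\frac{s_a+1}2\,\xi^aD_af,\qquad
f_2=\frac12\sum_{a,b}\frac{s_b}{1-q_aq_b}\,\big(\xi^a\xi^b-1_{a=b}\big)D_aD_bf .$$

**Lemma 4.** For $f\in\mathcal D$,

$$\mathcal TJf=Jf+\delta Lf+o(\delta)\quad\text{in }\mathcal K. \tag{6}$$

If $N$ is compact and $W$ is smooth, the error is $O(\varepsilon^3)$, uniformly for $f$ in bounded subsets of $C^\infty$.

*Proof.* Fix $\xi$. Let $G=\varepsilon B+\varepsilon^2D_0$, and let $U_r$ correspond to $(G,\varepsilon^2W)$. Since $G$ preserves $\mathcal D$, three applications of (3) give

$$U(\xi)f=f+Gf+\tfrac12G^2f+\int_0^1\frac{(1-r)^2}2U_rG^3f\,dr
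+\varepsilon^2\sum_{m=0}^2\int_0^1\frac{(1-r)^m}{m!}U_rWG^mf\,dr .$$

Consequently,

$$U(\xi)f=f+\varepsilon Bf+\varepsilon^2\big(\tfrac12B^2+D_0+W\big)f+\varepsilon^2\int_0^1(U_r-1)Wf\,dr+O\big(\varepsilon^3(1+|\xi|)^3\big).$$

For fixed $\xi$ and $r$, formula (3) shows that $U_r\to1$ on $\mathcal D$ as $\varepsilon\to0$. By contractivity, $U_r\to1$ strongly on $\mathcal H$. The last integral therefore tends to zero for each $\xi$, and its norm is at most $2\|Wf\|$.

Next, for a polynomial $P(\xi)$, the Gaussian tail bound gives
$$\|(1-\chi)P\|_{L^2(\gamma)}=O\big(\delta^{9/4}|\log\delta|^{C}\big)=o(\varepsilon^4).$$
Let $g$ be any polynomial in $\xi$ with coefficients in $\mathcal D$. Dominated convergence now yields

$$\chi Ug=g+\varepsilon Bg+\varepsilon^2\big(\tfrac12B^2+D_0+W\big)g+o(\varepsilon^2)\quad\text{in }\mathcal K. \tag{7}$$

Apply (7) to $f$, $\Gamma f_1$ and $\Gamma f_2$. We have $\Gamma f_1=\sum_a\frac{s_a-1}2\xi^aD_af$. So the coefficient of $\varepsilon$ in $\mathcal TJf$ is $Bf+\Gamma f_1=f_1$. The coefficient of $\varepsilon^2$ is

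$$\begin{aligned}
\Gamma f_2+B\Gamma f_1+\tfrac12B^2f+(D_0+W)f
&=\Gamma f_2+\tfrac12\sum_{a,b}s_b\,\xi^a\xi^bD_aD_bf+(D_0+W)f\\
&=f_2+Lf .
\end{aligned}$$

The last step uses that $\xi^a\xi^b-1_{a=b}$ is an eigenfunction of $\Gamma$ with eigenvalue $q_aq_b$. This proves (6).

If $W$ is smooth, iterate (3) with $G+\varepsilon^2W$ in place of $G$. This gives (7) with error $O(\varepsilon^3)$, and also the expansion through order $\varepsilon^3$ with error $O(\varepsilon^4)$. On compact $N$, these errors are controlled by finitely many derivatives of the coefficients of $g$. ∎

### Proof of (a) and (b)

Let $\bar L$ be the generator. Take $\phi\in\operatorname{Dom}\bar L^2$ and put $u(t)=e^{tL}\phi$. Then $u$ is $C^1$ in the graph norm of $\bar L$.

Fix $T,\eta>0$. In the graph norm, approximate $u(0)$ by an element of $\mathcal D_0$, and approximate $u'$ uniformly on $[0,T]$ by a piecewise linear curve in $\mathcal D_0$. Integration gives a $C^1$ curve $v$ in a finite-dimensional subspace of $\mathcal D_0$ with
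$$\|v-u\|\le\eta,\qquad\|v'-Lv\|\le\eta\qquad\text{on }[0,T].$$

By linearity, (6) and $J=1+O(\varepsilon)$ hold uniformly on bounded subsets of that subspace. Hence
$$\big\|\mathcal TJv(j\delta)-Jv((j+1)\delta)\big\|\le\eta\delta+o(\delta),$$
uniformly for $(j+1)\delta\le T$. Telescoping with $\|\mathcal T\|\le1$ gives
$$\limsup_{\delta\to0}\ \max_{n\delta\le T}\|\mathcal T^n\phi-u(n\delta)\|_{\mathcal K}\le(T+2)\eta .$$

Since $\eta$ is arbitrary and $\operatorname{Dom}\bar L^2$ is dense in $\mathcal H_0$,

$$\max_{n\delta\le T}\|\mathcal T^n\phi-e^{n\delta L}\phi\|_{\mathcal K}\to0\qquad(\phi\in\mathcal H_0). \tag{8}$$

Together with (5), this proves (a).

For (b), let $n_j=\lfloor t_j/\delta\rfloor$. Since $b_j$ commutes with $\Gamma$, the integral equals
$$\mathbb E\,\mathcal T^{n_1}b_1\mathcal T^{n_2-n_1}\cdots b_m\mathcal T^{n-n_m}\phi .$$
Apply (8) to the factors from right to left. ∎

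### Proof of (c)

Let $\mathcal T^\dagger$ and $J^\dagger$ be built from the data $(\bar s_a,-D_a,-D_0,W^*)$. These data satisfy our hypotheses, and their operator is $L^\dagger$. By Lemma 2, $\mathcal T^\dagger=\chi U^*\Gamma^*=(\Gamma\chi U)^*$.

Put $\psi_j=(\Gamma\chi U)^j\phi$. Then $\|\psi_j\|\le\|\phi\|$. Also $\mathbb E\psi_j=I_\delta(j\delta)\phi$, because $\mathbb E\Gamma=\mathbb E$ and $\Gamma\phi=\phi$. For $f\in\mathcal D$, Lemma 4 gives, uniformly in $j$,
$$\langle\psi_{j+1}-\psi_j,J^\dagger f\rangle=\langle\psi_j,(\mathcal T^\dagger-1)J^\dagger f\rangle=\delta\langle I_\delta(j\delta)\phi,L^\dagger f\rangle+o(\delta).$$
Summing over $j$, we obtain, locally uniformly in $t$,
$$\langle I_\delta(t)\phi,f\rangle=\langle\phi,f\rangle+\int_0^t\langle I_\delta(r)\phi,L^\dagger f\rangle\,dr+o(1).$$

The integral is Lipschitz in $t$, uniformly in $\delta$. Apply the Arzelà–Ascoli theorem to a countable subset of $\mathcal D$ that is dense in $\mathcal H$, and take a diagonal subsequence. The bound $\|I_\delta\|\le1$ then gives weak convergence for all $t$. Dominated convergence gives the equation for any such limit. ∎

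### Proof of (d)

Telescope as in (a), with $v=u$ and the error $O(\varepsilon^3)$ of Lemma 4. This gives

$$\|\mathcal T^n\phi-u(n\delta)\|_{\mathcal K}=O(\varepsilon)\qquad(n\delta\le T), \tag{9}$$

which proves the first estimate.

For the second, expand one order further:
$$\mathcal TJf-J(f+\delta Lf)=\varepsilon^3r(f)+O(\varepsilon^4).$$
Here $r(f)$ is an odd polynomial in $\xi$ of degree at most three, whose coefficients are differential operators applied to $f$.

Under the extra hypothesis, each $q_a$ is $i$ or $(3-4i)/5$, or has modulus less than one. No product of three such numbers equals $1$. So $1-\Gamma$ is invertible on odd polynomials of degree at most three.

Put $\tilde Jf=Jf+\varepsilon^3(1-\Gamma)^{-1}r(f)$. Then $\mathcal T\tilde Jf=\tilde J(f+\delta Lf)+O(\delta^2)$, and telescoping gives $\mathcal T^n\tilde J\phi=\tilde Ju(n\delta)+O(\delta)$. Applying $\mathbb E$,
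$$I_\delta(n\delta)\phi-u(n\delta)=-\varepsilon\,\mathbb E\,\mathcal T^n\phi_1+O(\delta),$$
where $\phi_1$ is the first corrector of $\phi$.

By (9) for the adjoint data,
$$(\mathcal T^*)^n\psi=\Gamma^*(\mathcal T^\dagger)^n\psi=\tilde u(n\delta)+O(\varepsilon).$$
Since $\phi_1\perp\mathcal H$, we get $\langle\mathcal T^n\phi_1,\psi\rangle=O(\varepsilon)$. The second estimate follows. ∎

### Proof of (e)

Take $N$ to be a point, $E=\mathbb C$, $D_a=ip_a$ with $p\in\mathbb R^d$, and $D_0=W=0$. Write $\mathcal T_p$ for the transfer operator, $J_p$ for $J1$, and $\ell(p)=-\frac12\sum_a s_ap_a^2$. The proof of Lemma 4 gives, uniformly for bounded $p,p'$,
$$\mathcal T_pJ_p=e^{\delta\ell(p)}J_p+O(\varepsilon^3),\qquad\|J_p-J_{p'}\|\le C\varepsilon|p-p'|,\qquad J_p=1+O(\varepsilon).$$

Let $p^{(j)}$ be the mean of $f$ over the $j$-th time interval. The sum $\sum_j|p^{(j+1)}-p^{(j)}|$ is at most the variation of $f$. Since $\operatorname{Re}\ell\le0$, telescoping gives
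$$\int e^{i\int f\cdot dz}d\mu_{\delta,n}=\mathbb E\,\mathcal T_{p^{(1)}}\cdots\mathcal T_{p^{(n)}}1=\exp\Big(\delta\sum_j\ell(p^{(j)})\Big)+O(\varepsilon).$$
The exponent tends to $\int_0^T\ell(f)\,dt$. This completes the proof of Theorem 1. ∎

## 5. Consequences

**Corollary 5 (Cartan development).** Let $M$ be a complete Riemannian manifold of dimension $d$. Let $F\to M$ be a Hermitian bundle with a smooth metric connection, and let $V\in L^2_{\rm loc}(M)$ be real and bounded below. Put $H=\frac12\nabla^*\nabla+V$. Then for every $\phi\in L^2(M;F)$ and $T>0$,

$$(e^{-iTH}\phi)(x)=\lim_{n\to\infty}\int e^{-i\int_0^TV(c(t))\,dt}\;\tau_T\,\phi(c(T))\;d\mu_{T/n,n}(z)\qquad\text{in }L^2 .$$

Here $c$ is the Cartan development of $z$ starting at $x$, and $\mu$ is the measure (2).

*Proof.* On a complete manifold, $\frac12\nabla^*\nabla+V$ is essentially self-adjoint on $C_c^\infty$ when $V\in L^2_{\rm loc}$ is bounded below [BMS].

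Let $\pi:N\to M$ be the orthonormal frame bundle, with the Riemannian volume times normalized Haar measure. Its standard horizontal fields $X_a$ are divergence-free. Take $E=\pi^*F$, $D_a=\nabla_{X_a}$, $D_0=0$, $s_a=i$ and $W=-iV\circ\pi$. Then $L\pi^*f=-i\pi^*Hf$.

Apply Theorem 1(a) with $\mathcal D_0=\pi^*C_c^\infty(M;F)$. The integral does not depend on the initial frame, because (2) is $O(d)$-invariant. ∎

This is formula (IV.58) of [CD], extended to tensors, spinors and gauge fields. It needs no bound on curvature or injectivity radius, and no curvature correction appears. The phase in (2) is intrinsic: it equals $\frac\delta2\sum_j\langle\dot c(j\delta-),\dot c(j\delta+)\rangle$.

**Corollary 6 (sums of squares).** Suppose $X_1,\dots,X_d$ are bounded in some complete Riemannian metric, and $V$ is real and bounded. Let $H=-\frac12\sum_aD_a^2+V$. Then $I_\delta(t)\to e^{-itH}$ strongly, with the weight (2). This includes arbitrary fields on a compact manifold and left-invariant fields on any Lie group.

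*Proof.* Chernoff [Ch] proved the following. On a complete manifold, if a smooth symmetric first-order operator has principal symbol bounded on unit covectors, then all its powers are essentially self-adjoint on $C_c^\infty$. The choice of density is irrelevant, since changing it amounts to a conjugation that preserves the symbol.

Apply this to $\begin{pmatrix}0&\mathbf D^*\\ \mathbf D&0\end{pmatrix}$ on $E\oplus E^d$, where $\mathbf Df=(D_af)_a$. Its square is block diagonal with first block $-\sum_aD_a^2$. So $H$ is essentially self-adjoint, and Theorem 1(a) applies. ∎

**Corollary 7 (all second-order operators).** Let $H_0$ be a symmetric scalar differential operator of order at most two on $N$, with smooth coefficients. Let $V\in L^2_{\rm loc}$ be real. Then $-i(H_0+V)$ is an operator $L$ as in Section 2, with $s_a\in\{i,-2i\}$. Hence, if $H_0+V$ is essentially self-adjoint on $C_c^\infty$, its unitary group is the strong limit of the path integrals $I_\delta(t)$ for $t\ge0$.

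*Proof.* Write $H_0=-\frac12g^{jk}\partial_j\partial_k+\cdots$. The real symmetric tensor $g$ may degenerate or change signature.

Embed $N$ in some $\mathbb R^m$ with coordinates $y^j$. Let $Z_j$ be the gradient of $y^j$ in the induced metric, so that $p=\sum_jp(Z_j)\,dy^j$ for every covector $p$. With $Z_j'=g(dy^j,\cdot)$,
$$g(p,p)=\sum_jp(Z_j)\,p(Z_j')=\sum_j\Big[p\Big(\frac{Z_j+Z_j'}2\Big)^2-2\,p\Big(\frac{Z_j-Z_j'}{\sqrt8}\Big)^2\Big].$$

Use these $2m$ fields, with $s_a=i$ and $s_a=-2i$ respectively, and put $D_a=X_a+\frac12\operatorname{div}X_a$. The remainder $-iH_0-\frac12\sum_as_aD_a^2$ is scalar, formally skew-adjoint and of order at most one. It is therefore a skew derivative $D_0$. Take $W=-iV$. ∎

## 6. Both changes are needed

### The usual action fails with every nonnegative cutoff

On $\mathbb R^4$, with coordinates $(x,y,u,\omega)$, take $d=1$ and
$$X_1=\partial_x+y\,\partial_u,\qquad X_0=\omega\,(x\partial_y-y\partial_x).$$
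These fields are divergence-free, and all controlled trajectories exist globally.

A Fourier transform in $u$, with dual variable $\eta$, decomposes $H=-\frac12X_1^2+iX_0$ into real quadratic Hamiltonians on $L^2(\mathbb R^2)$, indexed by $(\eta,\omega)$. Each of these is essentially self-adjoint on the Schwartz space. An $L^2$ distributional solution of $H\psi=\pm i\psi$ therefore vanishes in almost every fibre. So $H$ is essentially self-adjoint on $C_c^\infty$, and Theorem 1(a) applies to this system.

**Theorem 8.** Fix $T>0$. On polygons with $n$ steps of duration $\delta=T/n$, let
$$d\nu_n=c_n\,e^{\frac i2\int_0^T\dot z^2dt}\,d\rho_n,$$
where $c_n\in\mathbb C$ and $\rho_n$ is any finite positive measure. Assume that these measures reproduce the free particle:
$$\int e^{ipz(T)}d\nu_n\to e^{-iTp^2/2}\qquad\text{for all }p\in\mathbb R .$$
Then, for the system above, the sequence $\int\Sigma(z)\phi\,d\nu_n$ is unbounded in $L^2$ for a residual set of $\phi$.

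*Proof.* On a segment with velocity $v=\xi_j/\sqrt\delta$, the equations are
$$\dot x=v-\omega y,\qquad\dot y=\omega x,\qquad\dot u=vy,\qquad\dot\omega=0 .$$
At $\omega=2\pi/\delta$, the point $(x,y)$ makes one full turn about $(0,v/\omega)$. Meanwhile $u$ increases by $v^2\delta/\omega=\xi_j^2/\omega$. In the fibre $(\eta,2\pi/\delta)$, the operator $\Sigma(z)$ is therefore the scalar $\exp\big(i\frac\eta\omega\int\dot z^2\big)$.

For $\eta=-\omega/2$, this scalar cancels the phase of $\nu_n$. So that fibre of $\int\Sigma\,d\nu_n$ has norm equal to the total variation $\|\nu_n\|$. The fibres depend strongly continuously on $(\eta,\omega)$, so their norms are lower semicontinuous. Hence
$$\Big\|\int\Sigma\,d\nu_n\Big\|\ge\|\nu_n\| .$$

If $\|\nu_n\|$ were bounded, the images of $\nu_n$ under $z\mapsto z(T)$ would have a weak-$*$ limit point. Testing against Schwartz functions shows that this finite measure would have Fourier transform $e^{-iTp^2/2}$. That is impossible, because this function is not uniformly continuous. The uniform boundedness principle finishes the proof. ∎

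### The usual action also fails on the sphere

Let $X_1,X_2,X_3$ be a left-invariant orthonormal frame on the unit sphere $S^3=SU(2)$. The usual polygonal approximation, as in [DMM], is $F_{T/n}^n$, where
$$F_\delta=(2\pi i\delta)^{-3/2}\int_{\mathbb R^3}e^{i|v|^2/2\delta}\,e^{v\cdot X}\,dv$$
is an oscillatory integral on each Laplace eigenspace.

**Proposition 9.** The operator $F_\delta$ extends continuously to $C^\infty(S^3)$. There is a smooth $\phi$ with $\|F_{T/n}^n\phi\|_{L^2}\to\infty$ for every $T>0$.

*Proof.* The irreducible character of dimension $l$ is $\theta_l(\exp v)=\sum_k\cos(k|v|)$, where $k=1-l,\,3-l,\dots,l-1$. For the centered Gaussian on $\mathbb R^3$ with covariance $t\cdot1$, the mean of $\cos(k|v|)$ is $(1-tk^2)e^{-tk^2/2}$. Let $t\to i\delta$ through $\operatorname{Re}t>0$. By Schur's lemma, $F_\delta$ acts on the $l$-th eigenspace as the scalar
$$m_l=\frac1l\sum_k(1-i\delta k^2)\,e^{-i\delta k^2/2}.$$
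Since $|m_l|\le1+\delta l^2$, the extension exists.

Now take $l=\lfloor1/\delta\rfloor$. Put $g(x)=x^2/\sin x$, which is smooth and odd on $[-2,2]$, and $G(k)=\delta^{-1}g(\delta k)e^{-i\delta k^2/2}$. Taylor's formula gives, uniformly for $|k|<l$,
$$G(k+1)-G(k-1)=e^{-i\delta k^2/2}\big(-2i\delta k^2+b(\delta k)+O(\delta)\big),$$
where $b(x)=2g'(x)\cos x-x^2$. Summing over $k$,
$$2l\,m_l=2G(l)+\sum_k\big(2-b(\delta k)\big)e^{-i\delta k^2/2}+O(1).$$

By van der Corput's second derivative test, all partial sums of $e^{-i\delta k^2/2}$ in this range are $O(\delta^{-1/2})$. Summation by parts gives the same bound for the weighted sum. Hence $|m_l|\to1/\sin1>1$ as $\delta\to0$.

Take $\phi=\sum_{j\ge1}e^{-\sqrt j}\theta_j$, which is smooth. With $\delta=T/n$, we get $\|F_\delta^n\phi\|\ge e^{-\sqrt{n/T}}|m_l|^n\to\infty$. ∎

Thus the finite-energy restriction in [DMM] cannot be relaxed to smoothness for that approximation. Corollary 5 holds for all $L^2$ data.

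### Skew-adjointness cannot be dropped

On the torus $(\mathbb R/2\pi\mathbb Z)^2$, let
$$X_1=\cos x\,\partial_x+\sin x\,\partial_y,\qquad X_2=-\sin x\,\partial_x+\cos x\,\partial_y$$
act on functions without the divergence term. Then $X_1^2+X_2^2=\Delta+\partial_y$.

Take the smooth initial value $\sum_{k\ge1}e^{-\sqrt k}e^{-iky}$. A solution of $\partial_t\Psi=\frac i2(X_1^2+X_2^2)\Psi$ would have Fourier coefficients of modulus $e^{kt/2-\sqrt k}$. For $t>0$, no distribution has these coefficients. So for $s=i$, the equation in (1), read literally on functions, can have no solution.

## References

[ACM] S. Albeverio, N. Cangiotti, S. Mazzucchi, *A rigorous mathematical construction of Feynman path integrals for the Schrödinger equation with magnetic field*, arXiv:1907.11928.

[AD] L. Andersson, B. Driver, *Finite dimensional approximations to Wiener measure and path integral formulas on manifolds*, J. Funct. Anal. 165 (1999).

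[AH] S. Albeverio, R. Høegh-Krohn, *Mathematical Theory of Feynman Path Integrals*, Lecture Notes in Math. 523, Springer, 1976.

[B] J.-M. Bismut, *The hypoelliptic Laplacian on the cotangent bundle*, J. Amer. Math. Soc. 18 (2005).

[BMS] M. Braverman, O. Milatovic, M. Shubin, *Essential self-adjointness of Schrödinger-type operators on manifolds*, Russian Math. Surveys 57 (2002).

[CD] P. Cartier, C. DeWitt-Morette, *A new perspective on functional integration*, J. Math. Phys. 36 (1995); arXiv:funct-an/9602005.

[Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).

[DMM] N. Drago, S. Mazzucchi, V. Moretti, *Feynman path integrals on compact Lie groups with bi-invariant Riemannian metrics*, arXiv:2307.03282.

[DMP] N. Drago, S. Mazzucchi, A. Pinamonti, *Chernoff solutions of the heat and the Schrödinger equation in the Heisenberg group*, arXiv:2503.18481.

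[ET] K. D. Elworthy, A. Truman, *Feynman maps, Cameron–Martin formulae and anharmonic oscillators*, Ann. Inst. H. Poincaré Phys. Théor. 41 (1984).

[Fj] D. Fujiwara, *Rigorous Time Slicing Approach to Feynman Path Integrals*, Springer, 2017.

[Fu] S. Fukushima, *Time-slicing approximation of Feynman path integrals on compact manifolds*, arXiv:2009.13281.

[G] A. D. Gottlieb, *Two examples of discrete-time quantum walks taking continuous steps*, arXiv:quant-ph/0310026.

[Ic] W. Ichinose, *On the Feynman path integral for the magnetic Schrödinger equation with a polynomially growing electromagnetic potential*, Rev. Math. Phys. 32 (2020).

[It] K. Itô, *Wiener integral and Feynman integral*, Proc. Fourth Berkeley Symp., vol. 2, 1961.

[K] T. G. Kurtz, *A limit theorem for perturbed operator semigroups with applications to random evolutions*, J. Funct. Anal. 12 (1973).

[M] Y. Miyanishi, *Notes on Feynman path integral-like methods of quantization on Riemannian manifolds*, arXiv:1512.06407.

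[N] E. Nelson, *Feynman integrals and the Schrödinger equation*, J. Math. Phys. 5 (1964).

[SV] D. Stroock, S. R. S. Varadhan, *On the support of diffusion processes with applications to the strong maximum principle*, Proc. Sixth Berkeley Symp., vol. 3, 1972.

[WZ] E. Wong, M. Zakai, *On the convergence of ordinary integrals to stochastic integrals*, Ann. Math. Statist. 36 (1965).
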